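\documentclass{llncs}
\usepackage{amssymb,amsmath}

\renewcommand{\qed}{\hfill \ensuremath{\Box}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Heading}[1]{\paragraph{\bf{#1}}}
\newcommand{\INC}{\mathit{inc}}
\newcommand{\DEC}{\mathit{dec}}
\newcommand{\ZERO}{\mathit{zero}}
\newcommand{\Reset}{\mathsf{reset}}
\newcommand{\Step}{\mathsf{step}}
\newcommand{\Chk}{\mathsf{check}}
\newcommand{\Drain}{\mathsf{drain}}
\newcommand{\Blame}{\mathsf{blame}}
\newcommand{\Sup}[1]{\overline{#1}}
\newcommand{\Inf}[1]{\underline{#1}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{A Short Proof that Robust Multidimensional Mean-Payoff Games are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a robust multidimensional mean-payoff game every edge carries a vector of weights, and the protagonist has to satisfy a boolean condition on their long-run averages.
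Velner proved that the winner of such a game cannot be decided, already with ten dimensions.
We give a short and self-contained proof of this theorem.
It uses six dimensions and a fixed condition with a single disjunction: if the first mean payoff is positive, then the other five are non-negative.
One linear identity among the dimensions allows every test of a two-counter machine to be settled by the same self-loop, and it allows the protagonist to simulate the machine without any error.
\end{abstract}

\pagestyle{headings}

\section{Introduction}
A reactive system and its environment are commonly modeled as two players who move a token along the edges of a finite graph.
Quantitative requirements are expressed by weights on the edges, and the \emph{mean payoff} of a play is the limit inferior of its average weight.
When several quantities matter, the weights are vectors and a play has a mean payoff $r_i$ in each dimension $i$.
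A \emph{robust specification} is a boolean combination of comparisons between these numbers and rational constants.
Velner~\cite{Velner15} proved that no algorithm decides whether player~1 can enforce a given robust specification, even with ten dimensions.

In this work we give a simpler proof of this theorem, for the fixed specification
\[ r_1\leq 0\ \vee\ (r_2\geq 0\wedge r_3\geq 0\wedge r_4\geq 0\wedge r_5\geq 0\wedge r_6\geq 0).\]
The reduction is from the halting problem of two-counter machines, whose undecidability is the only external result that we use.
The direction in which player~1 wins needs no estimates, and the other direction needs two short lemmas.

\Heading{Related work.}
Boolean mean-payoff conditions were studied by Alur et al.~\cite{ADMW09}, and mean-payoff expressions by Chatterjee et al.~\cite{CDEHR10}.
Games are decidable for conjunctions of weak lower bounds on limit-inferior and limit-superior averages~\cite{VCDHRR15}, and for positive combinations of lower bounds on limit-inferior averages~\cite{VR11}.
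The case where player~1 is restricted to finite memory is treated in~\cite{Velner14}.
Multidimensional total-payoff games are undecidable~\cite{CDRR15}; there a single edge can change a counter, whereas a mean payoff does not notice a single edge.

The closest work is~\cite{Velner15}, which contains the only earlier proof that we know of (our comparisons refer to its arXiv version).
We take the following ideas from it.
Player~1 simulates each instruction by a long self-loop, whose length is measured by moving a quantity back and forth between two dimensions.
Player~2 exposes a false claim with a loop that uses up a guard dimension, and a long reset loop makes earlier simulations negligible.
We also use a classical idea of Lincoln, Mitchell, Scedrov and Shankar~\cite{LMSS92}: a zero test can be verified on a side branch in which all the \emph{other} counters may be emptied.

Our contribution is to combine such a branch with a guard that equals the sum of all other dimensions and grows on every edge but one.
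This replaces the two guards and the four kinds of blame gadget of~\cite{Velner15} with one guard and one blame loop.
It also removes the second copy of each counter, the two liveness dimensions, and the approximate invariants in the strategy of player~1.

\Heading{Structure of this paper.}
Section~\ref{sec:Games} defines the games.
Section~\ref{sec:Reduction} presents the reduction and the intuition behind it, and Section~\ref{sec:Proof} proves that it is correct.
Section~\ref{sec:Discuss} explains where the savings come from and derives the corresponding result for mean-payoff expressions.

\section{Robust Multidimensional Mean-Payoff Games}\label{sec:Games}
\noindent{\bf Game graphs.}
A \emph{game graph} is a finite directed graph with an initial vertex, in which each vertex has a successor and belongs to player~1 or to player~2.
In a game with $k$ dimensions each edge has a weight vector in $\Q^k$.

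\smallskip\noindent{\bf Plays and strategies.}
A token starts at the initial vertex, and in each \emph{round} the owner of the current vertex moves it along an edge.
The resulting infinite path is a \emph{play}, and \emph{time $t$} is the moment after $t$ rounds.
A \emph{strategy} of a player selects an outgoing edge after every finite path that ends in one of his vertices.
It may use unbounded memory.

\smallskip\noindent{\bf Mean-payoff conditions.}
Given a play and a dimension $x$, the \emph{value} $x(t)$ is the sum of the weights in dimension $x$ over the first $t$ rounds.
We write $x$ for $x(t)$ when the time is understood.
Put
\[\Inf{x}=\liminf_{t\to\infty}\frac{x(t)}{t},\qquad \Sup{x}=\limsup_{t\to\infty}\frac{x(t)}{t}.\]
A \emph{condition} is a boolean formula over atoms $\Inf{x}\sim\nu$, where $\nu\in\Q$ and ${\sim}\in\{<,\leq,\geq,>\}$.
Player~1 is the \emph{winner} if he has a strategy all of whose plays satisfy the condition.
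If $g$ is the dimension obtained by negating the weights of $x$, then $\Inf{x}\leq 0$ is the same as $\Sup{g}\geq 0$.

\section{Reduction from the Halting Problem}\label{sec:Reduction}
A \emph{two-counter machine} $M$ has a finite set of states, an initial state $q_0$, and a set of transitions $(q,\mathit{op},q')$, where $\mathit{op}$ is $\INC_k$, $\DEC_k$ or $\ZERO_k$ for some $k\in\{1,2\}$.
We require that some transition leaves each state.
For a finite or infinite path of transitions $e_1,e_2,\dots$ from $q_0$, let $\gamma_k(j)$ be the number of $\INC_k$ transitions minus the number of $\DEC_k$ transitions among $e_1,\dots,e_j$.
The path is a \emph{run} if for all $j$ and $k$,
\[\gamma_k(j)\geq 0,\qquad\text{and}\qquad \gamma_k(j)=0\ \text{ if $e_j$ is a $\ZERO_k$ transition.}\]
We say that $M$ \emph{halts} if for some $N\geq 1$ it has no run of length $N$.
Otherwise it has an infinite run, by K\"onig's lemma.

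It is undecidable whether a deterministic two-counter program halts when started with empty counters~\cite{Minsky67}.
Such a program fits our format: a conditional decrement becomes a $\ZERO_k$ and a $\DEC_k$ transition, and the final state gets a $\DEC_1$ self-loop, which a run can follow only finitely often.
Hence it is undecidable whether $M$ halts.

We construct a game $G_M$ with six dimensions.
Four of them, $c_1,c_2,s_0,s_1$, are the \emph{registers}.
The other two are the \emph{balance} $b$ and the \emph{guard} $u$.
The registers and the balance are the five \emph{protected} dimensions.
The condition is
\[\varphi:\qquad \Inf{u}\leq 0\ \vee\ \bigl(\Inf{b}\geq 0\wedge\Inf{c_1}\geq 0\wedge\Inf{c_2}\geq 0\wedge\Inf{s_0}\geq 0\wedge\Inf{s_1}\geq 0\bigr).\]
The graph consists of four gadgets, which a play visits in the cyclic order
\[\text{reset}\ \longrightarrow\ \text{sim}\ \longrightarrow\ \text{drain}\ \longrightarrow\ \text{blame}\ \longrightarrow\ \text{reset}.\]
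We first give the edges and their weights in the registers.
We write $x\gets a$ for weight $a$ in dimension $x$, and register weights that are not mentioned are $0$.

\subsubsection{The reset gadget}
The initial vertex $\Reset$ belongs to player~2.
It has a self-loop with $s_0\gets 1$ and an edge to the vertex $(q_0,0)$ of the sim gadget.

\subsubsection{The sim gadget}
For every state $q$, every transition $e=(q,\mathit{op},q')$ and every $i\in\{0,1\}$ we have the following vertices.
\begin{itemize}
\item The vertex $(q,i)$ belongs to player~1.
It has an edge to $\Step(e,i)$ for each transition $e$ that leaves $q$.
\item The vertex $\Step(e,i)$ belongs to player~1.
It has an edge to $\Chk(e,i)$ and a self-loop with $s_i\gets -1$ and $s_{1-i}\gets 1$.
The loop also has $c_k\gets 1$ if $\mathit{op}=\INC_k$, and $c_k\gets -1$ if $\mathit{op}=\DEC_k$.
\item The vertex $\Chk(e,i)$ belongs to player~2.
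Here the register $s_i$ is \emph{claimed} (to be zero), and so is $c_k$ if $\mathit{op}=\ZERO_k$.
Player~2 may continue to $(q',1-i)$, or he may \emph{challenge} a claimed register $x$ by moving to the first vertex of $\Drain(x)$.
\end{itemize}

\subsubsection{The drain gadgets}
For each register $x$, the gadget $\Drain(x)$ is a path of three player-1 vertices, one for each register $y\neq x$.
The vertex for $y$ has a self-loop with $y\gets -1$.
The last vertex of the path has an edge to $\Blame$.

\subsubsection{The blame gadget}
The vertex $\Blame$ belongs to player~2.
It has an edge to $\Reset$ and a self-loop, which we call the \emph{blame loop}.

\subsubsection{The balance and the guard}
The blame loop has $u\gets -1$ and $b\gets -1$.
Every other edge has $u\gets 1$ and $b\gets 1-d$, where $d\in\{-1,0,1\}$ is the sum of its four register weights.
This completes the construction.
All weights lie in $\{-1,0,1,2\}$, only the blame loop decreases $b$ or $u$, and at all times
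\begin{equation}\label{eq:Sum}
u\;=\;b+c_1+c_2+s_0+s_1 .
\end{equation}

\subsubsection{Intuition}
By looping $n$ times in $\Reset$, player~2 chooses a unit $n$.
In each step player~1 is expected to move these $n$ tokens from one of $s_0,s_1$ to the other, so that $c_k$ holds $n$ times the value of counter $k$.
If he moves far too many tokens, or decrements an empty counter, then a register becomes very negative.
If he moves far too few, or passes a zero test wrongly, then a claimed register is large.

After a challenge of $x$, player~1 can empty every register except $x$, and then (\ref{eq:Sum}) reads $u=b+x$.
The blame loop lowers $u$ and $b$ together.
Thus player~2 can make $b$ negative while keeping $u$ positive only if the claim $x=0$ was false, and he can do so by a wide margin if $x$ is large.

\section{Detailed Proof}\label{sec:Proof}
We divide a play into \emph{phases}.
The first phase begins at time $0$, and a new phase begins whenever the token arrives at $\Reset$ from $\Blame$.
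A \emph{check} is an arrival at a vertex $\Chk(e,i)$.

\subsection{Player~2 wins if $M$ halts}
Suppose that $M$ has no run of length $N$, and put
\[K=12N+7,\qquad C=5^{3N+4}(K+1).\]
Consider a phase that begins at time $T-1$.
At that time each register lies in $[-T,T]$, and $b\geq -T$.
A \emph{fault} is a time in this phase at which some protected dimension has value below $-T$.
Player~2 plays the phase as follows.
\begin{enumerate}
\item In $\Reset$ he loops $n=KT$ times and then leaves.
\item At a check he takes a claimed register $x$ of largest value.
He challenges $x$ if $x>5T$ or if this is the $N$-th check of the phase.
Otherwise he continues.
\item In $\Blame$ he loops as long as the phase has had no fault, and then he leaves.
\end{enumerate}
Fix a play consistent with this strategy.
The first lemma says that player~1 cannot survive $N$ steps.

\begin{lem}\label{lem:Challenge}
If player~2 challenges $x$ in a phase that has had no fault so far, then $x>5T$.
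\end{lem}
\begin{proof}
Suppose not.
Then this is the $N$-th check, and at each of the $N$ checks all claimed registers were in $[-T,5T]$.
Let $e_1,\dots,e_N$ be the transitions that player~1 chose, and let $m_j$ be the number of times he followed the self-loop in step $j$.

The sum $L=s_0+s_1$ is constant in the sim gadget, and $|L-n|\leq 2T$.
Let step $j$ be played in $\Step(e_j,i)$, let $\alpha$ be the value of $s_{1-i}$ before it, and let $\beta$ be the value of $s_i$ after it.
The step lowers $s_i$ from $L-\alpha$ to $\beta$, so $m_j=L-\alpha-\beta$.
Both $\alpha$ and $\beta$ lie in $[-T,5T]$.
Indeed, $\beta$ is the value of a claimed register at check $j$, and $\alpha$ is the value of a claimed register at check $j-1$ or, for $j=1$, the value of $s_1$ at the beginning of the phase.
Hence $|m_j-n|\leq 12T$.
Summing over the steps, at check $j$ we have
\[|c_k-n\gamma_k(j)|\ \leq\ T+12NT\ =\ n-6T\qquad(k=1,2).\]
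If $\gamma_k(j)\leq -1$, then $c_k\leq -6T$, which is a fault.
If $e_j$ is a $\ZERO_k$ transition and $\gamma_k(j)\geq 1$, then the claimed register $c_k$ is at least $6T$.
Both cases are excluded, so $e_1,\dots,e_N$ is a run of length $N$, a contradiction.
\qed
\end{proof}

The second lemma says that a fault comes early enough to affect the average.

\begin{lem}\label{lem:Fault}
Every phase has a fault at a time $t\leq CT$.
\end{lem}
\begin{proof}
The token reaches $(q_0,0)$ at time $(K+1)T$.
The rest of the phase consists of at most $3N+4$ stays in a vertex: three for each step, three in a drain gadget, and one in $\Blame$.
Suppose that a stay begins at time $t\geq T$.
If the vertex has a self-loop, then this loop decrements a protected dimension whose value is at most $2t$, so $4t$ iterations bring that value below $-T$.
Hence, by time $5t$, either a fault has occurred or the token has moved on.
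Since player~2 does not leave $\Blame$ before a fault, there is a fault by time $5^{3N+4}(K+1)T=CT$.
\qed
\end{proof}

\begin{prop}\label{prop:Halts}
If $M$ halts, then player~2 can ensure that $\Inf{u}\geq 1/C$ and that $\Inf{y}\leq -1/C$ for some protected dimension $y$.
In particular, he can ensure that $\varphi$ is violated.
\end{prop}
\begin{proof}
We show by induction that $u(t)\geq t/C$ for all $t$.
This holds at time $0$, and it is preserved by every edge other than the blame loop, as these edges add $1$ to $u$.
Suppose that round $t$ follows the blame loop.
Then the current phase has had no fault up to time $t-1$, so $t\leq CT$ by Lemma~\ref{lem:Fault}.
The challenged register has not changed since the challenge, so it exceeds $5T$ by Lemma~\ref{lem:Challenge}.
The other four protected dimensions are at least $-T$ at time $t-1$.
By~(\ref{eq:Sum}) we get $u(t-1)>T$, and therefore $u(t)\geq T\geq t/C$.
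Thus $\Inf{u}\geq 1/C$.

By Lemma~\ref{lem:Fault}, every phase contains a time $t$ at which some protected dimension $y$ has $y(t)<-T\leq -t/C$.
If there are infinitely many phases, then the same $y$ occurs infinitely often, and $\Inf{y}\leq -1/C$.
Otherwise the last phase is infinite.
It has finitely many stays and leaves $\Reset$, so the play ends in a self-loop that decrements a protected dimension $y$, and $\Inf{y}=-1$.
\qed
\end{proof}

\subsection{Player~1 wins if $M$ does not halt}
Let $e_1,e_2,\dots$ be an infinite run of $M$.
In a phase in which player~2 looped $n\geq 0$ times in $\Reset$, player~1 chooses the transitions $e_1,e_2,\dots$ in order and follows the self-loop of each step $n$ times.
In a drain gadget he follows each self-loop as long as its register is positive.

\begin{prop}\label{prop:Runs}
If $M$ does not halt, then every play consistent with this strategy satisfies $\varphi$.
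\end{prop}
\begin{proof}
Consider a phase that begins with all registers equal to $0$, as the first phase does.
At its $j$-th check, in the vertex $\Chk(e_j,i)$, we have
\[s_i=0,\qquad s_{1-i}=n,\qquad c_1=n\gamma_1(j),\qquad c_2=n\gamma_2(j).\]
As $e_1,e_2,\dots$ is a run, these values are non-negative and every claimed register is $0$.
Within a step each register changes monotonically, so it stays non-negative.
After a challenge, player~1 empties the three other registers.
Thus all registers are $0$ in $\Blame$ and at the beginning of the next phase.
By induction, the registers are never negative, and by~(\ref{eq:Sum}) we have $b=u$ whenever the token is in $\Blame$.

If $u(t)\leq 0$ for infinitely many $t$, then $\Inf{u}\leq 0$ and $\varphi$ holds.
Otherwise $u$ is positive from some time on.
From then on, $b$ is positive after every round that decreases it, because such a round follows the blame loop.
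So all five protected dimensions are bounded from below, their mean payoffs are non-negative, and $\varphi$ holds.
\qed
\end{proof}

The game $G_M$ is computable from $M$, and by Propositions~\ref{prop:Halts} and~\ref{prop:Runs} player~1 is its winner if and only if $M$ does not halt.
Unused dimensions can be added freely, so we obtain the theorem.

\begin{thm}\label{thm:Undec}
It is undecidable whether player~1 wins a given robust multidimensional mean-payoff game with six dimensions, and hence also with ten.
This holds for the fixed condition $\varphi$ and weights in $\{-1,0,1,2\}$.
\end{thm}

\section{Discussion}\label{sec:Discuss}
\Heading{Where the savings come from.}
The drain gadget does two jobs.
It turns every claim into the same comparison between $b$ and $u$, and it returns the registers of an honest player exactly to $0$.
Player~1 therefore needs no reset loops of his own, no sequence of tolerances that tends to $0$, and no extra dimensions that force him to leave such loops.
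Moreover, since $u$ grows on every edge except the blame loop, player~1 cannot bring its average to $0$ by spending time.
Player~2 has to watch $u$ only in the blame loop, where the crude bound of Lemma~\ref{lem:Fault} is enough.

\Heading{The form of the condition.}
With $g=-u$, the condition becomes
\[\Sup{g}\geq 0\ \vee\ \bigl(\Inf{b}\geq 0\wedge\Inf{c_1}\geq 0\wedge\Inf{c_2}\geq 0\wedge\Inf{s_0}\geq 0\wedge\Inf{s_1}\geq 0\bigr).\]
As in~\cite{Velner15}, it is a positive formula that uses only $\geq$ and the threshold $0$.
It has one disjunction and one limit-superior atom.
Among such formulas neither can be avoided, since the games are decidable without disjunctions~\cite{VCDHRR15} and also without limit-superior atoms~\cite{VR11}.

\Heading{Mean-payoff expressions.}
A \emph{mean-payoff expression}~\cite{CDEHR10} is built from the numbers $\Inf{x}$ and $\Sup{x}$ by $\min$, $\max$, sum and negation.
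The \emph{value} of a game with expression $E$ is the supremum of the numbers $\nu$ for which player~1 can ensure $E\geq\nu$.
The margin in Proposition~\ref{prop:Halts} gives the second theorem of~\cite{Velner15} as well.

\begin{thm}\label{thm:Expr}
For games with a mean-payoff expression $E$ over six dimensions, each of the following is undecidable: whether player~1 can ensure $E\geq 0$, whether he can ensure $E>0$, and whether the value is non-negative.
\end{thm}
\begin{proof}
In $G_M$ take $E=\max\bigl(-\Inf{u},\ \min(\Inf{b},\Inf{c_1},\Inf{c_2},\Inf{s_0},\Inf{s_1})\bigr)$.
If $M$ does not halt, then player~1 can ensure $E\geq 0$ by Proposition~\ref{prop:Runs}.
If $M$ halts, then player~2 can ensure $E\leq -1/C$ by Proposition~\ref{prop:Halts}.
This settles the first and the third problem.
For the second, exchange the players and use $-E$: the new player~1 can ensure $-E>0$ if and only if $M$ halts.
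\qed
\end{proof}

\end{document}
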